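\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\A{{\mathbb A}}
\newcommand\G{{\mathbb G}}
\newcommand\cB{{\cal B}}
\newcommand\cF{{\cal F}}
\newcommand\cG{{\cal G}}
\newcommand\cI{{\cal I}}
\newcommand\cL{{\cal L}}
\newcommand\cN{{\cal N}}
\newcommand\cQ{{\cal Q}}
\newcommand\fp{{\mathfrak p}}
\newcommand\Adm{{\rm Adm}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Fr{{\rm Fr}}
\newcommand\wt{{\rm wt}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\Fl{{\mathcal F}l}
\newcommand\Wext{\widetilde{W}}
\newcommand\TT{{\bf T}}
\newcommand\step{\rightsquigarrow}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\title{Purity and combinatorial invariance for the\\
Jordan-H\"older series of nearby cycles}
\author{Claude}
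\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This article concerns the multiplicities of the simple constituents of nearby cycles on affine flag varieties. We show that the trace formula of G\"ortz and Haines \cite{GH} for these multiplicities holds one cohomological degree at a time. We then prove their conjecture that the resulting numbers depend only on a finite poset, and not on the group.

Let $G$ be a split connected reductive group over a finite field, with affine flag variety $\Fl$, Iwahori subgroup $\cB$ and extended affine Weyl group $\Wext$. For $\cF$ in the category $P^\cB_q(\Fl,\Ql)$ of \cite{GH}, let $m(\cF,w,i)$ be the multiplicity of $IC_w(-i)$ in $\cF$. The main theorem of \cite{GH} says that
\begin{equation}\label{GHformula}
\sum_i m(\cF,w,i)q^i=(-q)^d\,\Tr(\Fr_q,H^\bullet_c(\Fl,D\cF\otimes IC(\cB^{\overline w})))
\end{equation}
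if the trace function of $\cF$ has a symmetry called property (P) for the integer $d$. Here $\cB^{\overline w}$ is an opposite Schubert variety.

The examples of (P) given there are the sheaves with a filtration whose graded pieces are twisted Wakimoto sheaves
$$(j_{v!}\Ql[\ell(v)]\star j_{u*}\Ql[\ell(u)])(-k),\qquad \ell(v)+\ell(u)+2k=d.$$
We call this a {\em Wakimoto filtration of weight $d$}. For a dominant coweight $\mu$, the nearby cycles sheaf $R\Psi_\mu=R\Psi(IC_\mu)$ has one of weight $\ell(\mu)$; see \cite{AB} and \cite[7.1]{GH}. Its constituents are indexed by the admissible set $\Adm(\mu)$. For $w\in\Adm(\mu)$ we put
$$A(\mu,w)=\{x\in\Adm(\mu)\mid x\ge w\},$$
with the Bruhat order. Our main result is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] Let $\cF$ have a Wakimoto filtration of weight $d$. For every $w\in\Wext$, the cohomology in (\ref{GHformula}) vanishes in degrees $\not\equiv d \bmod 2$, and
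$$m(\cF,w,i)=\dim H^{2i-d}_c(\Fl,D\cF\otimes IC(\cB^{\overline w})).$$
\item[(b)] For $\cF=R\Psi_\mu$ these numbers depend only on the abstract poset $A(\mu,w)$. That is, if $(G',\mu',w')$ is any other such triple and $A(\mu,w)\cong A(\mu',w')$, then
$$m(R\Psi_\mu,w,i)=m(R\Psi_{\mu'},w',i)\quad\mbox{for all } i.$$
\end{enumerate}
\end{thm}

Part (b) is the conjecture of \cite[9.4]{GH}, where it is observed in computer calculations and announced for minuscule $\mu$. It is phrased there with the Bruhat graph of $A(\mu,w)$, which determines the poset. We impose no condition on the groups, the coweights or the elements. One step of the proof is a statement about representations of the dual group, whose weight multiplicities we denote by $m_\mu(\lambda)$.

\begin{thm}\label{weights}
A poset isomorphism $A(\mu,w)\to A(\mu',w')$ sends each translation $t_\lambda$ to a translation $t_{\lambda'}$, and $m_\mu(\lambda)=m_{\mu'}(\lambda')$.
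\end{thm}

Let us recall the closest earlier work. G\"ortz and Haines proved in \cite{GH2} that the multiplicity functions of $R\Psi_\mu$ are polynomials of the expected degree. He and Lam \cite{HL} related admissible sets to projected Richardson varieties, and Baine and Hone \cite{BH} used Richardson varieties to study the composition series of tilting sheaves. Part (a) is the easier half of our theorem. It is an application of hyperbolic localization \cite{Br}, in the spirit of the positivity theorem of Dyer and Lehrer \cite{DL}.

Part (b) is an analogue of the combinatorial invariance of Kazhdan-Lusztig polynomials, recently proved by OpenAI \cite{OA}. We use that theorem, and we also borrow its method: one transports an ordering of the edges of the Bruhat graph, bounds Hilbert series of modules on a moment graph \cite{BM}, and concludes by symmetry. However, $A(\mu,w)$ is not a Bruhat interval, and the trace function of $R\Psi_\mu$ involves all the $m_\mu(\lambda)$. Two further ingredients are needed:

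\noindent $\bullet$ Theorem \ref{weights}, which we prove by showing that the Freudenthal recursions of the two groups commute; section 5.

\noindent $\bullet$ A description of the intersection complex of the total space of the local model, whose moment graph has an extra edge at each translation; section 6.

Besides \cite{OA}, we use theorems from the preprints of He and Yu \cite{HY} and of Barkley, Gaetz and Lam \cite{BGL}. They are stated in section 2.3.

\section{Notation and preliminaries}

\subsection{Local models}

We keep the notation of \cite{GH} and work in the function field setting. The trace functions, and hence the multiplicities, are the same in the $p$-adic setting of \cite{GH}.

Let $\Sigma\subset X_*(T)$ be the root system of the dual group, and fix a $W$-invariant inner product on $X_*(T)_\R$. We write $\Omega(\mu)$ for the set of weights of the irreducible representation with highest weight $\mu$, and $\lambda^+$ for the dominant conjugate of $\lambda$. Let $\TT=T\times\G_m$, where the second factor acts by loop rotation. We regard characters of $\TT$, and in particular affine roots, as affine functions on $X_*(T)_\R$. The character $\delta$ of the second factor is then a nonzero constant. The base alcove is denoted by $\bf a$.

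Let $M_\mu\to\A^1$ be the global Schubert variety. It is an irreducible $\TT$-variety, projective over $\A^1$, and equal to $\overline\cQ_\mu\times\G_m$ over $\G_m$. Its reduced special fiber is the union of the cells $\cB_x$ for $x\in\Adm(\mu)$; see \cite{Z}. The $T$-fixed point $\lambda$ of the generic fiber specializes to $t_\lambda$, and $t_\lambda\in\Adm(\mu)$ if and only if $\lambda\in\Omega(\mu)$.

\subsection{The Kottwitz formula}

Put $n_x=\ell(\mu)-\ell(x)$ and $\varepsilon_x=(-1)^{\ell(x)}$, and define $f_x$ by $\Tr(\Fr_q,(R\Psi_\mu)_x)=\varepsilon_xf_x$. By \cite{Ga}, \cite{HN},
\begin{equation}\label{kottwitz}
\sum_x\varepsilon_xf_xT_x=\varepsilon_\mu q_\mu^{1/2}\sum_{\lambda\in\Omega(\mu)}m_\mu(\lambda)\Theta_\lambda .
\end{equation}
Here $\Theta_\lambda=\tilde T_{t_\eta}^{-1}\tilde T_{t_{\eta+\lambda}}$ for $\eta$ sufficiently dominant, and $\tilde T_x=q^{-\ell(x)/2}T_x$. By \cite[4.2, 6.2]{GH},
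\begin{equation}\label{basechange}
\sum_im(R\Psi_\mu,w,i)q^i=\sum_{x\in A(\mu,w)}Q_{w,x}f_x,\qquad \overline{f_x}=(-q)^{-n_x}f_x,
\end{equation}
where the $Q_{w,x}$ are the inverse Kazhdan-Lusztig polynomials and the bar inverts $q$.

\subsection{Results on the Bruhat order}

The Bruhat graph has an edge $e:x\to y$ whenever $y=rx>x$ for a reflection $r$. The {\em label} $\alpha_e$ is the affine root of $r$ which is positive on $\bf a$. We use the following theorems.

\begin{enumerate}
\item[(B1)] A poset isomorphism between Bruhat intervals is an isomorphism of their directed Bruhat graphs (\cite[Prop.~3.3]{D1}; see also \cite[\S3]{OA}).
\item[(B2)] Such an isomorphism preserves the polynomials $P_{x,y}$, hence also $R_{x,y}$ and $Q_{x,y}$ (\cite[Thm.~1.1]{OA}).
\item[(B3)] Any two maximal chains of $A(\mu,w)$ are joined by a sequence of maximal chains, consecutive ones differing in a single element. Indeed, $\Adm(\mu)$ with a largest element added is dual EL-shellable by \cite{HY}, so all its intervals are shellable.
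\item[(B4)] Suppose $R_{x,y}=q^l-dq^{l-1}+\cdots$. Then the Bruhat graph of $[x,y]$ has $d$ edges from which all edges are obtained by repeating the following operation: given two adjacent edges of an undirected 4-cycle, add the other two (\cite[Thm.~1.2]{BGL}).
\end{enumerate}

\section{Wakimoto sheaves}

Fix $w$, put $\cI=IC(\cB^{\overline w})$, and write $\langle\cG\rangle=R\Gamma_c(\Fl,\cG\otimes\cI)$. Let $\cN^\pm$ be the groups of \cite[3.1]{GH} attached to the positive and negative affine roots. It is shown there that $\cI$ is $\cN^-$-equivariant, and that its restriction to $\cB_y$ is $IC(\cB_y\cap\cB^{\overline w})$.

\begin{lem}\label{pure}
For $\cG=j_{v*}\Ql\star j_{u!}\Ql$, the group $H^j\langle\cG\rangle$ is pure of weight $j$.
\end{lem}

{\em Proof.} The group $U=\cN^-\cap v\cN^+v^{-1}$ is an affine space of dimension $\ell(v)$, and $v\cB_{v^{-1}}$ is its free orbit through the base point. So the convolution $\cG_1$ of the constant sheaf on $v\cB_{v^{-1}}$ (extended by zero) with $\cG$ is the $!$-average of $\cG$ under $U$. As $\cI$ is $U$-equivariant,
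$$\langle\cG_1\rangle=\langle\cG\rangle[-2\ell(v)](-\ell(v)).$$
On the other hand, $j_{v^{-1}!}\Ql\star j_{v*}\Ql$ is the unit object with the same shift and twist. Therefore $\langle\cG\rangle=R\Gamma_c(v\cB_u,\cI)$.

Put $y=vu$. Then $v\cB_u$ is the free orbit of $y$ under $U_1=v\cN^+v^{-1}\cap y\cN^-y^{-1}$. We have $U_1=U_1^-U_1^+$, where $U_1^\pm=U_1\cap\cN^\pm$. By equivariance again,
$$R\Gamma_c(v\cB_u,\cI)=R\Gamma_c(U_1^-,\Ql)\otimes R\Gamma_c(U_1^+y,\,IC(\cB_y\cap\cB^{\overline w})).$$
The set $U_1^+y$ is the attracting set of $y$ in $\cB_y$, for a cocharacter of $\TT$ which is positive on the roots of $v\cN^+v^{-1}$. Hyperbolic localization preserves purity \cite{Br}, so both factors are pure complexes of weight zero. \qed

\medskip

{\em Proof of Theorem \ref{main}(a).} The dual of a graded piece of $\cF$ has the form $\cG[d-2k](d-k)$, with $\cG$ as in the lemma. By the long exact sequences, $H^j\langle D\cF\rangle$ is pure of weight $j-d$. Hence there is no cancellation between different degrees in (\ref{GHformula}). That identity holds for all powers of Frobenius, so we may compare the eigenvalues of weight $2i$ on its two sides. \qed

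\medskip

{\em Remark.} Property (P) alone does not suffice. For a simple reflection $s$, the semisimplification $IC_s\oplus IC_e$ of $j_{s!}\Ql[1]$ satisfies (P). For $w=e$ the cohomology has total dimension three, while the multiplicity is one.

\section{Paths in the Bruhat graph}

From now on $A=A(\mu,w)$, $A'=A(\mu',w')$, and $\phi:A\to A'$, $x\mapsto x'$, is a poset isomorphism. It preserves $n_x$, and by (B1) it preserves edges. Primes refer to the second group.

\subsection{Dihedral cosets}

A {\em plane} is a two-dimensional space $\Pi$ of affine functions spanned by affine roots. Its reflections generate a dihedral group $W_\Pi$. This group contains a nontrivial translation if and only if $\delta\in\Pi$. The {\em level} $\ell_\Pi(x)$ is the number of root hyperplanes of $\Pi$ separating $x{\bf a}$ from $\bf a$. On a coset $W_\Pi x$ the Bruhat graph is that of a dihedral group: $u\to v$ if and only if $\ell_\Pi(v)-\ell_\Pi(u)$ is positive and odd.

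A product of two distinct reflections is a rotation or a translation, and it determines the plane spanned by their roots. So {\em the labels of a 4-cycle lie in a plane, which is spanned by any two adjacent ones}.

Let $z\in W_\Pi x$ lie at least two levels above $x$. The {\em ladder} from $x$ to $z$ consists of $x$, $z$ and all elements of the coset on the levels in between. Suppose instead that some level $b>\ell_\Pi(x)$ of the coset consists of two translations, so that $\delta\in\Pi$. Then $x$, together with the elements of levels $\ell_\Pi(x)+1,\dots,b$, is called a {\em forked ladder}. Its top elements are $t_\kappa$ and $t_{s_\gamma\kappa}$, where $\gamma\in\Sigma$ is the direction of the translations in $W_\Pi$. In both cases the {\em height} is the difference of the extreme levels.

\begin{lem}\label{ladders}
The map $\phi$ sends translations to translations. It sends ladders onto ladders, and forked ladders onto forked ladders, preserving differences of levels.
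\end{lem}

{\em Proof.} For ladders the argument is that of \cite{D1} and \cite[\S3]{OA}. Fix an inner level. The 4-cycles which consist of its two elements and one element from each adjacent level are linked through common pairs of adjacent edges. So their images have labels in a single plane. The planes obtained from consecutive levels contain two common adjacent labels, and therefore coincide. Hence the image of the ladder lies in a ladder from $x'$ to $z'$. The same argument for $\phi^{-1}$ gives equality.

A forked ladder of height at least two is a union of two ladders which share two edges at $x$. So it is mapped into one coset, preserving differences of levels.

The maximal elements of $A$ and $A'$ are translations. Let $t_\lambda\in A$ be non-maximal, and choose positive roots for which $\lambda$ is dominant. Then $\lambda+\gamma\in\Omega(\mu)$ for some $\gamma>0$, so $t_\lambda$ is the bottom of a forked ladder of height two in $A$. By descending induction its two top elements map to translations. The image plane thus contains $\delta$, and $\phi(t_\lambda)$, which lies two levels lower, is a translation.

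There remains a forked ladder $x\to t_{\kappa_1},t_{\kappa_2}$ of height one, with plane $\Pi$. The two image edges end in translations, so their labels span a plane containing $\delta$. Suppose one of them rises by three or more levels. Its ladder then contains two translations. The preimage is a ladder from $x$ to $t_{\kappa_i}$ whose plane contains $\delta$ and the label of $x\to t_{\kappa_i}$. This plane is $\Pi$, a contradiction. \qed

\subsection{Slopes}

We enlarge the Bruhat graph of $\Adm(\mu)$ by a vertex $\infty$, of length $\ell(\mu)+1$, and by a {\em horizontal} edge $t_\lambda\to\infty$ with label $\delta$ for each $\lambda\in\Omega(\mu)$. By Lemma \ref{ladders}, $\phi$ extends to the horizontal edges. For an edge $e:x\to y$ put
$$k_e=\tfrac12(\ell(y)-\ell(x)-1),\qquad \wt(e)=m_e(q-1)q^{k_e},$$
where $m_e=m_\mu(\lambda)$ for $e:t_\lambda\to\infty$, and $m_e=1$ otherwise. The weight of a path is the product of the weights of its edges.

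Choose $p\in{\bf a}$, a large multiple $\eta$ of a regular dominant element of $\Z\Sigma$, and a generic vector $\xi$ near $-\eta$. The {\em slope} $\theta_e$ is the inverse of the time $t$ at which $\alpha_e(p+t\xi)=0$; horizontal edges have slope $0$. Since $\theta_e=1-\alpha_e(p+\xi)/\alpha_e(p)$, the slopes define a reflection order in the sense of \cite{D2}. A directed path, possibly without edges, is {\em decreasing} if its slopes decrease.

\begin{lem}\label{paths}
For $x,y\in\Adm(\mu)$, the decreasing paths from $x$ to $y$ have total weight $R_{x,y}$. The decreasing paths from $x$ to $\infty$ have total weight $(q-1)f_x$.
\end{lem}

{\em Proof.} The first statement is \cite[Cor.~3.4]{D2}. For the second, let $u_i^{-1}{\bf a}$, $0\le i\le N$, be the alcoves met by the segment from $p$ to $p+\xi$. Here $u_0=1$, $u_N=t_\eta$, and $u_i=s_iu_{i-1}=u_{i-1}r_i$, where $s_i$ is simple and $r_i$ is the reflection in the $i$-th wall crossed. As $\eta$ is large, every edge of positive slope in $\Adm(\mu)$ belongs to some $r_i$.

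Put $X_i(y)=\tilde T_{u_i}^{-1}\tilde T_{u_iy}$ and $Q=q^{-1/2}-q^{1/2}$. We have $\tilde T_s^{-1}=\tilde T_s+Q$, and $u_iy<u_{i-1}y$ if and only if $r_iy<y$. Hence
$$X_i(y)=\begin{cases}X_{i-1}(y)+QX_{i-1}(r_iy)&\mbox{if }r_iy<y,\\ X_{i-1}(y)&\mbox{otherwise.}\end{cases}$$
So the coefficient of $\tilde T_x$ in $X_N(t_\lambda)=\Theta_\lambda$ is $\sum Q^{k}$, summed over the decreasing paths from $x$ to $t_\lambda$ with positive slopes, $k$ being the number of edges. Since $k\equiv n_x \bmod 2$, the claim follows from (\ref{kottwitz}). \qed

\medskip

A {\em model} in a coset of $W_\Pi$ is a subgraph $Z$ of one of two kinds.
\begin{enumerate}
\item[(i)] An element $z$ and all elements of smaller level, without horizontal edges. We put $\dim Z=\ell_\Pi(z)$.
\item[(ii)] For $\delta\in\Pi$, all elements of level $\le b$, where level $b$ consists of translations, together with their horizontal edges. We put $\dim Z=\ell_\Pi(\infty)=b+1$.
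\end{enumerate}
A vertex $u$ of $Z$ has $\dim Z-\ell_\Pi(u)$ outgoing edges in $Z$. Let $o_Z(u,c)$ be the number of those with slope $<c$.

\begin{lem}\label{count}
For each edge $e:u\to v$ of a model $Z$,
$$o_Z(u,\theta_e)=o_Z(v,\theta_e)+\tfrac12(\ell_\Pi(v)-\ell_\Pi(u)-1).$$
If $Z$ lies in the graph of $\Adm(\mu)$ and $u\in A$, the same holds when all slopes are replaced by the transported slopes $e\mapsto\theta'_{\phi(e)}$.
\end{lem}

{\em Proof.} Let $k$ be the last term. Number the elements of the coset by integers $j$ according to the position of their chambers, so that the level is $|j|$. If $|W_\Pi|=2h$, take $-h<j\le h$. The wall exchanging $j$ and $j_1$ has position $(j+j_1)/2$, read modulo $h$ in the finite case. After possibly changing the sign of the numbering, the slopes increase along the positions
$$\tfrac12,\ \tfrac32,\ \dots,\ -\tfrac32,\ -\tfrac12,$$
with slope $0$ in the middle in the infinite case.

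Suppose $v$ has a positive number. The edges leaving $u$ with slope $<\theta_e$ are the $k$ edges ending at numbers $j$ with $|u|<j<v$. No edge leaving $v$ has slope $<\theta_e$. If $v$ has a negative number, the same holds for slopes $>\theta_e$, and we subtract from the total numbers of outgoing edges. If $e$ is horizontal, exactly half of the other $2k$ edges leaving $u$ have negative slope.

The identity involves only $u$ and the elements of $Z$ of higher level. Apart from $\infty$, these form a point, a single edge, a ladder or a forked ladder. In the first two cases the identity reads $0=0$. In the other two, Lemma \ref{ladders} reduces the transported identity to the one just proved, for $G'$. \qed

\section{Weight multiplicities}

In this section we prove Theorem \ref{weights}. The words {\em root} and {\em weight} refer to the dual group. Put $\Lambda=\{\lambda\mid t_\lambda\in A\}$. By Lemma \ref{ladders}, $\phi$ induces a bijection $\Lambda\to\Lambda'$, $\lambda\mapsto\lambda'$.

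\subsection{Steps and strings}

A {\em step} $\lambda\step\kappa$ in the direction $\pm\gamma$ is a pair $\lambda\in\Lambda$, $\kappa\in\Omega(\mu)$ with $\kappa-\lambda\in\Z\gamma$ and $|\kappa|>|\lambda|$. Equivalently, $A$ contains a ladder from $t_\lambda$ to $t_\kappa$. Note that $\lambda$ lies in the open segment between $\kappa$ and $s_\gamma\kappa$. If we choose positive roots making $\lambda$ dominant, the steps from $\lambda$ end at those $\lambda+k\gamma$ and $s_\gamma(\lambda+k\gamma)$, with $\gamma>0$ and $k\ge1$, which lie in $\Omega(\mu)$.

For dominant $\lambda$, the {\em strings} at $\lambda$ are the nonempty sequences
$$(\lambda+\gamma)^+,\ (\lambda+2\gamma)^+,\ \dots\qquad(\gamma>0),$$
each continued as long as it stays in $\Omega(\mu)$. We count them with multiplicity.

\begin{lem}\label{orbits}
The bijection $\Lambda\to\Lambda'$ preserves steps and the partition into Weyl group orbits. The induced bijection between the dominant conjugates preserves the dominance order, differences of heights, and strings.
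\end{lem}

{\em Proof.} Steps are preserved by Lemma \ref{ladders}. By (B3) for $A(\kappa^+,w)$, the translations coming from $\Lambda\cap W\kappa$ are connected by pairs which cover a common element of $A$. The images of such a pair lie in one infinite dihedral coset and have the same length. So they have the same level, and are conjugate under a reflection. By symmetry, orbits correspond.

For $\lambda,\kappa\in\Lambda$ we have $\lambda^+\le\kappa^+$ if and only if $t_\lambda\le t_{\kappa_1}$ for some $\kappa_1\in W\kappa$. In that case $\ell(t_\kappa)-\ell(t_\lambda)$ is twice the height of $\kappa^+-\lambda^+$. Finally, the strings at $\lambda^+$ are read off from the maximal forked ladders in $A$ with bottom $t_\lambda$. \qed

\subsection{The case of rank two}

\begin{stz}\label{ranktwo}
If $\Sigma$ and $\Sigma'$ have rank two and $w=t_\nu$, then $m_\mu(\nu)=m_{\mu'}(\nu')$.
\end{stz}

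{\em Proof.} We only use the last assertion of Lemma \ref{orbits}, so we replace $\nu,\nu'$ by their dominant conjugates. The lemma gives a bijection between the intervals $J=[\nu,\mu]$ and $J'=[\nu',\mu']$ of dominant weights. Let $\gamma_1,\gamma_2$ be the simple roots, and put
$$a_1=-\langle\gamma_2,\gamma_1^\vee\rangle,\quad a_2=-\langle\gamma_1,\gamma_2^\vee\rangle,\quad \mu-\nu=c_1\gamma_1+c_2\gamma_2 .$$
Write $\mu_i=\langle\mu,\gamma_i^\vee\rangle$, and define $\nu_i$ likewise. The irreducible representation is the quotient of the free algebra on $F_1,F_2$ by the Serre relations $({\rm ad}\,F_1)^{a_1+1}F_2$, $({\rm ad}\,F_2)^{a_2+1}F_1$ and by the left ideal generated by the $F_i^{\mu_i+1}$. Hence $m_\mu(\nu)$ depends only on the numbers
\begin{equation}\label{serre}
c_i,\quad\min(a_i,c_i),\quad\min(\mu_i,c_i)\qquad(i=1,2).
\end{equation}

\medskip
{\em Step 1: coordinates.} Call a dominant weight $\lambda$ {\em stuck} if neither $\lambda+\gamma_i$ is dominant. The covers above any other dominant weight are given by simple roots. Taking $\gamma_1$ short and ignoring central parts, the stuck weights are
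$$0 \mbox{ for } A_2,\qquad 0,\omega_1\mbox{ for }B_2,\qquad 0,\omega_1,2\omega_1\mbox{ for }G_2.$$
Each has a unique cover. It is $\lambda+\gamma_1+\gamma_2$, except for the zero weight of $G_2$. The dominant weights of $G_2$ begin with the chain
$$0<\omega_1<\omega_2<2\omega_1<\omega_1+\omega_2<3\omega_1,$$
whose covers have heights $3,2,1,2,1$, and all others lie above $3\omega_1$.

Let $\lambda_0$ be the top of the highest cover of height $>1$ in $J$, or $\nu$ if there is none. Above $\lambda_0$ each cover has a color $1$ or $2$, given by its simple root. Two covers with the same bottom have different colors. Consecutive covers $\lambda<\lambda+\gamma_i<\kappa$ have the same color if and only if some string at $\lambda$ begins with $\lambda+\gamma_i,\kappa$. This holds because the $\gamma_i$-coordinate of $(\lambda+k\gamma)^+$ is a convex function of $k$. By induction upwards from $\lambda_0$, the bijection $J\to J'$ preserves colors, after possibly renumbering the simple roots of $\Sigma'$.

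Suppose $J$ has a cover of height three, or one of height two which does not start at $\nu$. Then both systems have type $G_2$. The weight $\nu$ is $0$, $\omega_1$ or $\omega_2$, as the first cover has height $3$, $2$ or $1$, and likewise for $\nu'$. If $\mu$ lies on the displayed chain, it is determined by its height. Otherwise it is determined by the colors, since the first cover above $\lambda_0=\omega_1+\omega_2$ is short in both systems. Thus $(\nu,\mu)=(\nu',\mu')$, and we are done.

In all other cases, a cover of height $>1$ starts at $\nu$ and is given by $\gamma_1+\gamma_2$. So if we write $(i,j)$ for $\nu+i\gamma_1+j\gamma_2$, the bijection preserves these coordinates. In particular $c_i=c_i'$. If $c_1c_2=0$ both multiplicities are $1$, so assume $c_1,c_2\ge1$.

\medskip
{\em Step 2: the walls.} We have $s_1(i,j)=(a_1j-\nu_1-i,\,j)$. For $0\le j\le c_2$ put
$$g(j)=\max(0,a_1j-\nu_1),\qquad y_j=\lceil g(j)/2\rceil,\qquad\kappa_j=(y_j,j).$$
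Define $g^*$ in the same way, with the two indices exchanged. We claim that $g$ and $g^*$ are the same for both systems.

Since $a_1a_2\le3$ and the zero weight of $G_2$ has been excluded, we have $a_2y_j\le\nu_2+2j$. So $\kappa_j$ is dominant, and it is the least element of $J$ in row $j$. Thus $y_j$ is the same for both systems. So is the number $N_j$ of positive roots $\gamma$ with $\kappa_{j-1}+\gamma\in W\kappa_j$, which counts strings.

Such a root is $\gamma_1$, or $\gamma_2+l\gamma_1$ with $0\le l\le a_1$. The orbit $W\kappa_j$ meets row $j$ in $\kappa_j$ and $s_1\kappa_j$. Hence the roots of the second kind contribute $1$ if $g(j)$ is even, and $2$ if it is odd. If $\gamma_1$ contributes, then $\kappa_{j-1}+\gamma_1$ is not dominant and $y_j>y_{j-1}$, so $\kappa_{j-1}$ is stuck. Therefore
$$g(j)=2y_j+1-N_j,$$
unless $j=1$ and $\nu$ is stuck.

In that case $\nu'$ is stuck as well, $\kappa_1=(1,1)$, and $g(1),g^*(1)\in\{1,2\}$. Testing the roots $\gamma_1,\gamma_2,\gamma_1+\gamma_2$ gives $N_1=5-g(1)-g^*(1)$. This determines the two values up to their order. If $\mu=(1,1)$, we are still free to renumber. Otherwise $J$ contains $(2,1)$ or $(1,2)$, and this decides the order: $g(1)=2$ excludes $(1,2)$, and $g^*(1)=2$ excludes $(2,1)$. The claim follows.

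\medskip
{\em Step 3: the numbers (\ref{serre}).} We have $\min(\mu_1,c_1)=2c_1-\max(g(c_2),c_1)$. If $g(c_2-1)>0$, then $a_1=g(c_2)-g(c_2-1)$.

Suppose $g(c_2-1)=0$, so that $\kappa=(0,c_2-1)$ lies in $J$ and $g(c_2)\le a_1$. We show that $k=\min(a_1,c_1)$ is the largest $i$ such that a string at $\kappa$ begins with $(i,c_2)$. The weight $(k,c_2)=\kappa+\gamma_2+k\gamma_1$ is dominant, so $k$ occurs. For maximality we may assume $k=a_1$. If $(\kappa+\gamma)^+$ lies in row $c_2$, then $\kappa+\gamma$ is conjugate to some $(l,c_2)$ with $0\le l\le a_1$. This is clear for $\gamma\neq\gamma_1$; for $\gamma=\gamma_1$ we must have $s_2(\kappa+\gamma_1)=(1,c_2)$ and $a_1\ge1$. The point $(l,c_2)$ lies between $(a_1,c_2)$ and $s_1(a_1,c_2)$, so its dominant conjugate is $\le(a_1,c_2)$.

The same arguments apply to the other index. So the numbers (\ref{serre}) agree for the two systems. \qed

\subsection{Levi subsystems}

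Let $\Sigma_1$ be the intersection of $\Sigma$ with a subspace, and $W_1$ its Weyl group. Let $\le_1$ be the order generated by the edges whose reflections have direction in $\Sigma_1$. On $X_*(T)\rtimes W_1$ this is the Bruhat order for the corresponding Levi subgroup. Fix $\nu\in\Lambda$. For a $W_1$-orbit $O\subset\Omega(\mu)\cap(\nu+\Z\Sigma_1)$ put
$$C(\Sigma_1,O)=\{x\mid t_\nu\le_1x\le_1t_\kappa\mbox{ for some }\kappa\in O\}\subset A,$$
ordered by $\le_1$. We call this poset a {\em cell} at $\nu$ if $\nu$ is an interior point of the convex hull of $O$ in $\nu+\R\Sigma_1$. Its rank is that of $\Sigma_1$.

If we choose positive roots of $\Sigma_1$ making $\nu$ dominant, and $\kappa\in O$ is dominant, the condition says that every simple root occurs in $\kappa-\nu$ with positive coefficient. A cell is the poset $A(\kappa,t_\nu)$ for the Levi subgroup.

\begin{lem}\label{cells}
The map $\phi$ sends each cell of rank one or two at $\nu$ isomorphically onto a cell of the same rank at $\nu'$.
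\end{lem}

{\em Proof.} The cells of rank one are the forked ladders with bottom $t_\nu$. Let $C=C(\Sigma_1,O)$ have rank two, with $\kappa-\nu=c_1\gamma_1+c_2\gamma_2$ as above, and put $h=c_1+c_2$. We first find a maximal chain of $C$ whose image has all its labels in a space $V\ni\delta$ of dimension $\le3$.

If $\Sigma_1$ is reducible, take a chain through $t_{\nu+c_1\gamma_1}$. It runs through two ladders between translations, and both image planes contain $\delta$.

Let $\Sigma_1$ be irreducible. In the Hecke algebra of the Levi subgroup,
$$R_{t_\nu,t_\kappa}=q^h\,{\rm tr}(\tilde T_{t_{-\nu}}\tilde T_{t_{-\kappa}}^{-1}),$$
where the trace ${\rm tr}$ is the coefficient of the unit. The elements $T_{t_\lambda}$ with $\lambda$ in one closed Weyl chamber are simultaneously conjugate to those for any other chamber. So Opdam's formula for the trace of the Bernstein elements \cite[Cor.~1.18]{Op} gives
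$$q^{-h}R_{t_\nu,t_\kappa}=\sum_{\kappa-\nu=\sum k_\gamma\gamma}\ \prod_{k_\gamma>0}\frac{(q-1)(q^{k_\gamma}-q^{-k_\gamma})}{q+1},$$
summed over all partitions into positive roots. The partition into simple roots contributes $q^h-4q^{h-1}+\cdots$. The only partition with $h-1$ parts uses $\gamma_1+\gamma_2$ once, and contributes $q^{h-1}+\cdots$. Thus (B4) applies with $d=3$.

Since $\phi$ preserves 4-cycles, the labels of the image of the interval from $t_\nu$ to $t_\kappa$ span a space $V$ of dimension $\le3$. If $\delta\notin V$, the functions in $V$ have a common zero. This is impossible, because the nontrivial translation $t_{\kappa'-\nu'}$ is a product of their reflections.

Now apply (B3) to $C$. Changing an inner element of a maximal chain gives a 4-cycle. Changing the top element replaces the last label of the image by a parallel one. So the image of every maximal chain has its labels in $V$. The directions of the reflections belonging to $V$ lie in a Levi subsystem $\Sigma_1'$ of rank $\le2$. As in Lemma \ref{orbits}, the maximal elements of $C$ map into one $W_1'$-orbit $O'$. Hence $\phi$ is an order-preserving injection of $C$ into $C'=C(\Sigma_1',O')$.

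The cell $C$ contains a sequence of steps from $\nu$ to $\kappa$, given by covers in the dominance order. It also contains a step $\nu\step\nu+\gamma_i$ for some $i$. Among these there are two non-parallel steps which are consecutive or have the same source. Two such steps are parallel exactly when they lie in one forked ladder, so their images are not parallel either. A face of the convex hull of $O'$ which contains the source of a step in $C'$ contains its target. Thus the smallest face containing $\nu'$ has dimension two, and $C'$ is a cell of rank two.

By symmetry $\phi^{-1}$ embeds $C'$ in a cell of rank two. That cell contains $C$ and has $t_\kappa$ as a maximal element, so it is $C$. \qed

\subsection{Commuting Freudenthal operators}

{\em Proof of Theorem \ref{weights}.} For a step $\sigma:\lambda\step\kappa$ in the direction $\pm\gamma$, put $b_\sigma=|(\kappa,\gamma)|$. For a Levi subsystem $\Sigma_1$, put
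$$\chi_{\Sigma_1}(\lambda)=|\lambda|^2+\tfrac12\sum_{\gamma\in\Sigma_1}|(\lambda,\gamma)|.$$
Define an operator on functions $g$ on $\Lambda$ by
$$(Fg)(\lambda)=\chi_\Sigma(\lambda)g(\lambda)+\sum_{\sigma:\lambda\step\kappa}b_\sigma\, g(\kappa).$$
Freudenthal's formula says that $Fm_\mu=\chi_\Sigma(\mu)m_\mu$. We have $\chi_\Sigma(\lambda)<\chi_\Sigma(\mu)$ for $\lambda\notin W\mu$. So an eigenfunction with this eigenvalue is determined by its values on $\Lambda\cap W\mu$.

Let $F'$ be the operator of the second group, transported to $\Lambda$. We claim that
\begin{equation}\label{commute}
FF'g=F'Fg\quad\mbox{whenever $g$ is constant on $W$-orbits.}
\end{equation}
This implies the theorem. Indeed, $F'm_\mu$ is then an eigenfunction of $F$ with eigenvalue $\chi_\Sigma(\mu)$, and it equals $\chi_{\Sigma'}(\mu')$ on $\Lambda\cap W\mu$. So $F'm_\mu=\chi_{\Sigma'}(\mu')m_\mu$, and uniqueness for $F'$ gives $m_\mu(\lambda)=m_{\mu'}(\lambda')$.

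If both systems have rank one, or both have rank two, the claim holds. For the functions $m_\kappa$, with $\kappa$ dominant and $W\kappa\cap\Lambda\ne\emptyset$, form a basis of the invariant functions and are eigenfunctions of $F$. They agree with the corresponding functions for $\Sigma'$. This is trivial in rank one, and in rank two it is Proposition \ref{ranktwo} for the subposets $A(\kappa,t_\lambda)$.

In general, for $\sigma:\nu\step\kappa$ write $\Delta_\sigma\chi=\chi(\kappa)-\chi(\nu)$. Then
\begin{align}\label{commutator}
(FF'g-F'Fg)(\nu)={}&\sum_{\nu\stackrel{\sigma}{\step}\lambda\stackrel{\tau}{\step}\kappa}(b_\sigma b'_\tau-b'_\sigma b_\tau)\,g(\kappa)\\
&+\sum_{\sigma:\nu\step\kappa}(b_\sigma\Delta_\sigma\chi_{\Sigma'}-b'_\sigma\Delta_\sigma\chi_\Sigma)\,g(\kappa).\notag
\end{align}
If $\sigma$ has direction $\pm\gamma$, then
$$\Delta_\sigma\chi_\Sigma=\Delta_\sigma\chi_{\{\pm\gamma\}}+\sum_{\Sigma_1}\Delta_\sigma(\chi_{\Sigma_1}-\chi_{\{\pm\gamma\}}),$$
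where $\Sigma_1$ runs over the Levi subsystems of rank two containing $\gamma$.

The term for $\Sigma_1$ vanishes unless $C(\Sigma_1,W_1\kappa)$ is a cell. Indeed, otherwise the segment from $\kappa$ to $s_\gamma\kappa$ is an edge of the convex hull of $W_1\kappa$. We can then choose positive roots of $\Sigma_1$ with $\kappa$ dominant and $\gamma$ simple. On this segment $\chi_{\Sigma_1}-\chi_{\{\pm\gamma\}}$ is the inner product with the sum of the other positive roots, and that sum is orthogonal to $\gamma$.

We now assign each term of (\ref{commutator}) to a cell at $\nu$. A pair of parallel steps, and the term $\Delta_\sigma\chi_{\{\pm\gamma\}}$, go to the cell of rank one with top $t_\kappa$. A pair of non-parallel steps goes to $C(\Sigma_1,W_1\kappa)$, where $\Sigma_1$ is the Levi subsystem spanned by their directions; this is a cell by the argument on faces used above. The term for $\Sigma_1$ in $\Delta_\sigma\chi_\Sigma$ also goes to $C(\Sigma_1,W_1\kappa)$. We expand $\Delta_\sigma\chi_{\Sigma'}$ in the same way, and identify the cells at $\nu'$ with those at $\nu$ by Lemma \ref{cells}. The result is
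$$(FF'g-F'Fg)(\nu)=\sum_{C=C(\Sigma_1,O)}E(C)\,g(O),$$
summed over the cells of rank one and two. The number $E(C)$ involves only the isomorphism $C\to\phi(C)$ and the two Levi subsystems, with their inner products.

Apply this identity to the isomorphism $C\to\phi(C)$ itself, with $g$ the characteristic function of $O$. The left side vanishes, as we have seen. For $C$ of rank one we get $E(C)=0$. For $C$ of rank two we get that $E(C)$, plus terms belonging to cells of rank one, is zero. So all $E(C)$ vanish, which proves (\ref{commute}). \qed

\section{The intersection complex of the local model}

\subsection{Stalks}

Put $M=M_\mu$ and $\cL=IC(M)$, normalized to be $\Ql$ in degree $0$ on the smooth locus. Its restriction to $\Fl$ is $\cB$-equivariant. The $\TT$-fixed points of $M$ are the elements of $\Adm(\mu)$. The one-dimensional orbits correspond to the edges $e$ of the enlarged graph, and have characters $\pm\alpha_e$. The horizontal edges are the orbits $\{\lambda\}\times\G_m$.

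The tangent weights of $M$ at $x$ are among those of $\Fl$ at $x$ and the weight $-\delta$ of the base. They lie in an open half-space. So $x$ has a $\TT$-stable affine neighborhood $U_x$ which a cocharacter contracts to $x$.

\begin{lem}\label{stalks}
The stalk $\cL_x$ has no odd cohomology. The polynomial $P_x=\sum_i\dim H^{2i}(\cL_x)q^i$ has degree $\le n_x/2$, and
\begin{equation}\label{duality}
q^{n_x+1}\overline{P_x}=\sum_{y\in A(\mu,x)}R_{x,y}P_y+(q-1)f_x .
\end{equation}
These two conditions determine the $P_x$.
\end{lem}

{\em Proof.} For the moment let $P_x$ be the trace of Frobenius on $\cL_x$, and $\overline{P_x}$ that of its inverse. Let $i$ and $j$ be the inclusions of the special fiber and its complement, and consider the triangle
$$i^!\cL\to i^*\cL\to i^*j_*j^*\cL .$$
The first term is the Verdier dual of the second, shifted and twisted according to $\dim M=\ell(\mu)+1$. The third is the cohomology of the inertia group with coefficients in $R\Psi_\mu[-\ell(\mu)]$, so its trace at $x$ is $(1-q)(-1)^{n_x}f_x$. Using (\ref{basechange}), we get
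$$P_x=q^{n_x+1}\sum_y\overline{R_{x,y}}\,\overline{P_y}+(1-q)q^{n_x}\overline{f_x},$$
which is equivalent to (\ref{duality}).

By contraction, $H^k(\cL_x)$ is pure of weight $k$. By the support condition it vanishes for $k>n_x$. So no eigenvalues cancel in $q^{n_x+1}\overline{P_x}-P_x$. As (\ref{duality}) holds over all finite extensions, descending induction shows that the eigenvalues are integral powers of $q$. The lemma follows. \qed

\subsection{Modules on the graph}

Let $S=H^\bullet_\TT({\rm pt},\Ql)$, graded so that characters have degree one. For a finitely generated graded $S$-module $N$ put
$$h(N)=(1-q)^{\dim\TT}\sum_i\dim N_i\,q^i .$$
{\em From now on $q$ is a real number with $0<q<1$.} Then $h$ is additive, and $h(N)>0$ for $N\ne0$. For a free module, $h$ is the graded rank.

Let $B_x$ and $B_e$ be the $\TT$-equivariant cohomology of $\cL$ on the fixed point $x$ and on the orbit $e$. If $x$ is an endpoint of $e$, contracting $e\cup\{x\}$ to $x$ gives a map $\rho_e:B_x\to B_e$. By Lemma \ref{stalks}, $B_x$ is free and $h(B_x)=P_x$. For a non-horizontal edge $e:x\to y$ we have $B_e=B_y/\alpha_eB_y$, because $e\subset\cB_y$. For a horizontal edge, $B_e$ is a $T$-equivariant stalk of $IC(\overline\cQ_\mu)$, and is free over $S/\delta$.

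\begin{lem}\label{costalk}
Let $K_x\subset B_x$ be the common kernel of the $\rho_e$ for all edges leaving $x$. Then $h(K_x)\le q^{n_x+1}\overline{P_x}$.
\end{lem}

{\em Proof.} This is the argument of Chang and Skjelbred. By duality, the equivariant costalk $B_x^!$ at the point $x$ is free of graded rank $q^{\ell(\mu)+1}\overline{P_x}$. It embeds in $B_x$, and the quotient embeds in the torsion module $H^\bullet_\TT(U_x-\{x\},\cL)$. By the localization theorem, this module agrees at every prime of height one with $\bigoplus B_e$, summed over all edges at $x$. Since $B_x^!$ is free, it therefore contains every element of $B_x$ which vanishes on all these edges. So multiplication by the labels of the $\ell(x)$ incoming edges embeds $K_x$ in $B_x^!$. \qed

\medskip

For a model $Z$, let $S_Z$ be the system of modules which is $S$ on the vertices $\ne\infty$ of $Z$, is $S/\alpha_e$ on its edges, and is zero elsewhere, with the natural maps.

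\begin{lem}\label{local}
Let $\Pi$ be a plane and $\fp=\Pi S$. After localization at $\fp$, the system $(B_x,B_e,\rho_e)$ is a direct sum of systems $S_Z$, for models $Z$ attached to $\Pi$ in the graph of $\Adm(\mu)$.
\end{lem}

{\em Proof.} Let $T_1\subset\TT$ be the subtorus annihilated by $\Pi$. Edges with label outside $\Pi$ have $(B_e)_\fp=0$. The others lie in $M^{T_1}$. Let $\cL_1$ be the hyperbolic localization of $\cL$ to $M^{T_1}$, for a generic cocharacter of $T_1$. By the localization theorem, the natural map $\cL_1\to\cL|_{M^{T_1}}$ induces an isomorphism on the equivariant cohomology of each orbit, after localization at $\fp$. By \cite{Br}, applied in an equivariant embedding of $M$ in ${\mathbb P}^N\times\A^1$, the complex $\cL_1$ is pure. So it is geometrically a sum of shifted intersection complexes.

The components of $\Fl^{T_1}$ are flag varieties with Weyl group $W_\Pi$, and $\cL_1$ is constant along their Schubert cells. A summand supported in $\Fl$ is thus the intersection complex of a Schubert variety for a dihedral group. This is the constant sheaf, and gives a model of kind (i).

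Other summands occur only if $\delta\in\Pi$. Then the centralizer $L$ of $T_1$ in $G$ has semisimple rank one. Over $\G_m$, the complex $\cL_1$ is a constant family of spherical complexes on the affine Grassmannian of $L$. So the summand is the intersection complex of a global Schubert variety for $L$. Its graph is a model $Z$ of kind (ii), and it remains to see that the summand is the constant sheaf.

For $L$ all $m_e$ equal $1$. By Lemma \ref{count} and induction along the slopes, the decreasing paths from $u$ with slopes $<c$ have total weight $q^{o_Z(u,c)}$. For large $c$ this is $q^{n_u+1}$. By Lemma \ref{paths}, the constant polynomials $1$ therefore solve (\ref{duality}) for $L$, and Lemma \ref{stalks} finishes the proof. \qed

\begin{lem}\label{horizontal}
Let $e:t_\lambda\to\infty$ be horizontal. Then $B_e$ has a free $S/\delta$-submodule $N_e$, with $m_e$ generators of degree $k_e$, which has the following localizations at the primes $\fp\ni\delta$ of height two. If $\fp$ is not generated by a plane, $(N_e)_\fp=(B_e)_\fp$. If $\fp=\Pi S$, then in the decomposition of Lemma \ref{local},
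$$(N_e)_\fp=\bigoplus_{Z\ni e}\fp^{(\dim Z-\ell_\Pi(t_\lambda)-1)/2}(S/\delta)_\fp .$$
\end{lem}

{\em Proof.} Choose a Borel subgroup containing $T$ for which $\lambda$ is antidominant. Let $Y$ be the corresponding semi-infinite orbit through $\lambda$ in the fiber over $1$. By \cite[\S3]{MV} and the geometric Satake equivalence, $H_c^\bullet(Y,\cL)$ has dimension $m_\mu(\lambda)$ and lies in degree $\ell(\mu)-\ell(t_\lambda)=2k_e$. So $N_e=H^\bullet_{T,c}(Y,\cL)$ is free with the stated generators.

Restriction to the fixed point $\lambda$ maps $N_e$ to $B_e$. By the localization theorem this map is injective, and is bijective after inverting the roots of $G$. At $\fp=\Pi S$ we may replace $(Y,\cL)$ by $(Y^{T_1},\cL_1)$. For each summand $Z\ni e$, the same result for $L$ gives a free submodule of rank one in $S/\delta$, generated in degree $(\dim Z-\ell_\Pi(t_\lambda)-1)/2$. It becomes everything after inverting the root of $L$, so its generator is a power of that root. \qed

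\section{The main theorem}

\subsection{Comparison of the traces}

The induction below follows the pattern of \cite{OA}, with Lemma \ref{horizontal} taking care of the horizontal edges.

\begin{stz}\label{traces}
We have $f_x=f'_{x'}$ for all $x\in A$.
\end{stz}

{\em Proof.} Give each edge $e$ starting in $A$ the transported slope $c_e=\theta'_{\phi(e)}$. By Theorem \ref{weights}, $\phi$ preserves the weights of all edges. Put $P_\infty=1$, and
$$p_x(c)=\sum\wt(\pi)\,P_{{\rm end}(\pi)},$$
summed over the paths $\pi$ from $x$ whose transported slopes decrease and are $<c$. As $c$ passes the slope of an edge $e:x\to y$, the value $p_x(c)$ changes by $\wt(e)p_y(c_e)$. Clearly $p_x(-\infty)=P_x$. By Lemma \ref{paths} for $G'$, (B2) and (\ref{duality}),
\begin{equation}\label{end}
p_x(+\infty)=q^{n_x+1}\overline{P_x}+(q-1)(f'_{x'}-f_x).
\end{equation}

Let $L_x(c)\subset B_x$ be the common kernel of the $\rho_e$ for the edges leaving $x$ with $c_e<c$. We prove by descending induction on $x$, for $\phi$ and $\phi^{-1}$ simultaneously, that
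\begin{center}
$f_x=f'_{x'}$, and $L_x(c)$ is free of graded rank $p_x(c)$ for every $c$.
\end{center}

Let $e:x\to y$ be a non-horizontal edge. For each plane $\Pi\ni\alpha_e$ choose an affine root $\beta_\Pi\in\Pi$ independent of $\alpha_e$, and put
$$\pi_e=\prod_\Pi\beta_\Pi^{(\ell_\Pi(y)-\ell_\Pi(x)-1)/2}.$$
Every root hyperplane other than that of $\alpha_e$ belongs to exactly one such plane, so $\deg\pi_e=k_e$. The labels of the edges leaving $y$ are not proportional to $\alpha_e$. Hence $B_y/L_y(c_e)$ has no $\alpha_e$-torsion, and $L_y(c_e)/\alpha_eL_y(c_e)$ embeds in $B_e$. Let $N_e$ be $\pi_e$ times its image. For a horizontal edge, take $N_e$ from Lemma \ref{horizontal}. In both cases $N_e$ is free over $S/\alpha_e$, and by induction
$$h(N_e)=-\wt(e)\,p_y(c_e).$$

We claim that
\begin{equation}\label{inclusion}
\rho_e(L_x(c_e))\subset N_e .
\end{equation}
Since $N_e$ and $B_e$ are free over $S/\alpha_e$, it suffices to check this at the primes $\fp\ni\alpha_e$ of height two. If $\fp$ is not generated by a plane, then $(N_e)_\fp=(B_e)_\fp$. Let $\fp=\Pi S$, and consider a summand $S_Z$ in Lemma \ref{local} with $e$ in $Z$. Every label in $\Pi$ not proportional to $\alpha_e$ is a uniformizer of the discrete valuation ring $(S/\alpha_e)_\fp$. So in this summand the two sides of (\ref{inclusion}) are the ideals of valuations
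$$o_Z(x,c_e)\qquad\mbox{and}\qquad o_Z(y,c_e)+\tfrac12(\ell_\Pi(y)-\ell_\Pi(x)-1),$$
where edges are counted by their transported slopes. These agree by Lemma \ref{count}, which proves (\ref{inclusion}).

The modules $L_x(c)$ filter $B_x/K_x$, with graded pieces $\rho_e(L_x(c_e))$. By (\ref{inclusion}) and Lemma \ref{costalk},
\begin{equation}\label{bound}
P_x=h(B_x)\le q^{n_x+1}\overline{P_x}+\sum_eh(N_e)=q^{n_x+1}\overline{P_x}+P_x-p_x(+\infty).
\end{equation}
By (\ref{end}), this says that $f_x\le f'_{x'}$ for $0<q<1$. The same argument for $\phi^{-1}$ gives the opposite inequality. Thus $f_x=f'_{x'}$.

It follows that (\ref{bound}) is an equality, and hence so is each inclusion (\ref{inclusion}). Each module $L_x(c)$ is therefore obtained from the previous one as the kernel of a surjection onto some $N_e$. As $N_e$ has projective dimension one over $S$ and $B_x$ is free, all $L_x(c)$ are free. Their graded ranks are $p_x(c)$ by additivity. \qed

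\medskip

{\em Proof of Theorem \ref{main}(b).} In the first formula of (\ref{basechange}), the polynomials $Q_{w,x}$ are preserved by (B2), and the $f_x$ by Proposition \ref{traces}. \qed

\subsection{Consequences}

\begin{kor}
Let $w\in\Adm(\mu)$. The poset $A(\mu,w)$ determines $\varepsilon_w\Tr(\Fr_q,(R\Psi_\mu)_w)$ and the local intersection Betti numbers of $M_\mu$ along $\cB_w$.
\end{kor}

{\em Proof.} The first statement is Proposition \ref{traces}. The second follows from it, (B2) and Lemma \ref{stalks}. \qed

\medskip

By \cite[8.1]{GH}, the multiplicities on the Shimura varieties considered there are those of their local models. So the multiplicity of $IC_{Sh,w}(-i)$ in the nearby cycles is also given by Theorem \ref{main}, and depends only on $i$ and the poset $A(\mu,w)$.

\end{document}
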